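\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bergman metrics and holomorphic sectional curvature]{On Bergman metrics and negative holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the canonical line bundle of a projective manifold is ample if the manifold carries a K\"ahler metric of negative holomorphic sectional curvature. This theorem is due to Heier, Lu and Wong for threefolds, and to Wu and Yau in general. The proof uses only H\"ormander's $L^2$ estimate and the Kodaira embedding theorem. It needs no nonlinear differential equation and no birational geometry.
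\end{abstract}

\maketitle

\section{Introduction}
A negative upper bound on the holomorphic sectional curvature of a K\"ahler metric does not determine the sign of its Ricci curvature. To deduce from such a bound that the canonical line bundle is positive, one therefore has to construct a second metric, or else argue indirectly.\par
Heier, Lu and Wong \cite[Theorem 1.1]{HLW} took the indirect route for projective threefolds, by way of birational classification. Wu and Yau \cite{WY1, WY2} settled all dimensions by constructing the second metric from a Monge-Amp\`ere equation, and Nomura \cite{Nomura} obtained it from the K\"ahler-Ricci flow. The purpose of this paper is to prove their theorem with linear analysis alone.
\begin{theorem}\label{mthm}
If a projective manifold $M$ of dimension $n\geq 1$ carries a K\"ahler metric $\omega$ of negative holomorphic sectional curvature, then $K_M$ is ample.
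\end{theorem}
The main theorem of \cite{HLW} is the case $n=3$.\par
A sufficiently positive hermitian metric on a line bundle $L$ induces a Bergman metric on $K_M\otimes L$ (Definition \ref{bergman}). We show that passing from the one to the other increases positivity by a definite amount.
\begin{theorem}\label{gain_thm}
Let $(M,\omega)$ be as in Theorem \ref{mthm}, with $\omega$ scaled as in \eqref{scaling} below. There is a number $\sigma_0\in(0,1]$, depending only on $(M,\omega)$, with the following property. Let $(L,h)$ be a hermitian line bundle whose curvature form $\eta$ is positive and satisfies $\tr_\eta\omega\leq\sigma$ for a constant $\sigma\leq\sigma_0$. Then $K_M\otimes L$ is base point free, the curvature form $\eta'$ of its Bergman metric is positive, and
\begin{equation*}
\tr_{\eta'}\omega\leq\sigma-\sigma^2/8.
\end{equation*}
\end{theorem}
Theorem \ref{mthm} follows in a few lines by iteration. The iteration of Bergman metrics is due to Tsuji \cite{Tsuji}, who used it to approximate K\"ahler-Einstein metrics when $K_M$ is already known to be ample or big. The trace $\tr_\eta\omega$ is the quantity estimated in the Schwarz lemma of Yau \cite{Yau_Schwarz} and Royden \cite{Royden}. The earlier proof closest to ours in outline is Nomura's, which bounds this trace along the flow. To our knowledge, Theorem \ref{gain_thm} is new. Section \ref{other} compares the proofs in more detail.

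\section{Differential geometric and analytic background}\label{backgr}
In local coordinates, write $\omega=\ii\sum g_{i\bar j}\,dz_i\wedge d\bar z_j$, and let $R_{i\bar jk\bar l}$ be the components of the curvature tensor. Since $M$ is compact and the holomorphic sectional curvature is negative, we may multiply $\omega$ by a small positive constant so that
\begin{equation}\label{scaling}
\sum_{i,j,k,l=1}^n R_{i\bar jk\bar l}\,\xi_i\bar\xi_j\xi_k\bar\xi_l\leq-2|\xi|_\omega^4
\end{equation}
for all tangent vectors $\xi$. We assume this from now on. The letter $C$ denotes positive constants that depend only on $(M,\omega)$.\par
We recall the construction of normal coordinates, because we need it to be uniform. Cover $M$ by finitely many open sets, each relatively compact in a chart on which $\omega=\ii\partial\dbar\Phi$. For a point $x$ in one of them, pass by an affine map to coordinates $\zeta$ centered at $x$ with $g_{i\bar j}(x)=\delta_{ij}$, and put
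\begin{equation*}
z_j=\sum_{1\leq|\alpha|\leq3}\frac{1}{\alpha!}\,
\frac{\partial^{|\alpha|+1}\Phi}{\partial\zeta^\alpha\,\partial\bar\zeta_j}(0)\,\zeta^\alpha .
\end{equation*}
Then $\Phi-|z|^2$ is the sum of a pluriharmonic function, a polynomial of bidegree $(2,2)$ in $z$, and a function vanishing to order five. Hence, in the coordinates $z$,
\begin{equation}\label{normal}
g_{i\bar j}=\delta_{ij}-A_{ij}+O(|z|^3),\qquad
A_{ij}=\sum_{k,l=1}^nR_{i\bar jk\bar l}(x)\,z_k\bar z_l .
\end{equation}
The matrix $A$ is hermitian, and $R_{i\bar jk\bar l}=R_{k\bar ji\bar l}$. The affine maps, their inverses and the polynomials $z_j=\zeta_j+\cdots$ have coefficients bounded independently of $x$. So there is an $r>0$, independent of $x$, such that $z$ maps a neighborhood of $x$ biholomorphically onto the ball $|z|<3r$, and on this ball $\frac12I\leq(g_{i\bar j})\leq2I$ and the error in \eqref{normal} is at most $C|z|^3$.\par
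Next we turn these coordinates into functions on $M$. Fix a smooth function $\chi:\CC^n\to[0,1]$ that equals $1$ for $|z|\leq r$ and $0$ for $|z|\geq2r$, and extend $\chi(z)$ by zero to $M$. For $1\leq j\leq n$, set
\begin{equation*}
w_j=\chi(z)z_j,\qquad
q_j=-\frac14\sum_{i,k,l=1}^nR_{i\bar jk\bar l}(x)\,w_iw_k\bar w_l .
\end{equation*}
Set also $w_0=1-\chi(z)$ and $q_0=0$. Finally, let
\begin{equation*}
F_j=w_j+q_j\quad(0\leq j\leq n),\qquad
|w|^2=\sum_{j=1}^n|w_j|^2,\qquad \rho=w_0^2+|w|^4 .
\end{equation*}
The functions $w_0,\ldots,w_n$ are holomorphic near $x$ and vanish at $x$. The function $\rho$ equals $|z|^4$ near $x$ and is positive on $M\setminus\{x\}$.
\begin{lemma}\label{test}
For every $x$, the following inequalities hold on all of $M$.
\begin{enumerate}
\item[(i)] $\rho\leq C$, \ $|w_j|\leq C$, \ $|q_j|^2\leq C\rho$ \ and \ $|\dbar w_j|_\omega^2\leq C\rho^{n+1}$ \ for $0\leq j\leq n$.
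\item[(ii)] $\ii\partial\dbar\log\rho\geq-C\omega$ in the sense of currents.
\item[(iii)] $\sum_{j=0}^n\ii\partial F_j\wedge\overline{\partial F_j}\leq(1+C\rho^{3/4})\,\omega$.
\item[(iv)] $\sum_{j=0}^n\big(|F_j|^2-|q_j|^2\big)\geq|w|^2+\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $w_j,q_j,\rho$ have $C^2$ norms at most $C$, and $\rho\geq1/C$ outside the ball $|z|<r/2$. It is therefore enough to check (i), (ii) and (iii) for $|z|<r$. There $\dbar w_j=0$, $q_j=O(|z|^3)$, and $\log\rho=4\log|z|$ is plurisubharmonic. This gives (i) and (ii). On the same ball $F_0=0$, and the symmetry of $R$ yields
\begin{equation*}
\partial F_j/\partial z_i=\delta_{ij}-\tfrac12A_{ij}\qquad(1\leq i,j\leq n).
\end{equation*}
So the left side of (iii) has the matrix $(I-\frac12A)^2=I-A+O(|z|^4)$, and (iii) follows from \eqref{normal}.\par
At every point of $M$, the left side of (iv) equals
\begin{equation*}
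w_0^2+|w|^2-\frac12\sum_{i,j,k,l=1}^nR_{i\bar jk\bar l}(x)\,w_i\bar w_jw_k\bar w_l .
\end{equation*}
By \eqref{scaling}, this is at least $w_0^2+|w|^2+|w|^4=|w|^2+\rho$.
\end{proof}
Part (iv) is the only place where the sign of the curvature is used.\par
Now let $(L,h)$ be a holomorphic line bundle with a smooth hermitian metric. If $e$ is a local holomorphic frame with $|e|_h^2=\exp(-\varphi)$, the curvature form is $\eta=\ii\partial\dbar\varphi$. Suppose that $\eta>0$. For a real $(1,1)$-form $\beta$, let $\tr_\eta\beta$ be the sum of its eigenvalues with respect to $\eta$. For a function $F$, we have
$|\dbar\bar F|_\eta^2=|\partial F|_\eta^2=\tr_\eta(\ii\partial F\wedge\overline{\partial F})$.\par
A smooth section $v=f\,dz_1\wedge\cdots\wedge dz_n\otimes e$ of $K_M\otimes L$ defines two measures
\begin{equation*}
|v|^2=|f|^2\exp(-\varphi)\,d\lambda,\qquad
|\dbar v|_\eta^2=|\dbar f|_\eta^2\exp(-\varphi)\,d\lambda,
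\end{equation*}
where $d\lambda$ is Lebesgue measure in the coordinates. Neither depends on the coordinates or the frame. We put $\|v\|^2=\int_M|v|^2$ and denote the inner product by $\langle\cdot,\cdot\rangle$. We use H\"ormander's estimate \cite{Hormander} in the following standard form, see \cite{Demailly_82} or \cite[Corollary 5.3]{Demailly_book}.
\begin{theorem}\label{L2}
Let $(L,h)$ be a hermitian line bundle with curvature form $\eta>0$ on a projective manifold $M$. Let $\psi$ be a real integrable function with $\eta+\ii\partial\dbar\psi\geq\delta\eta$ for a constant $\delta>0$. Let $v$ be a smooth section of $K_M\otimes L$ for which the right side below is finite. Then there is a smooth section $u$ such that $v-u$ is holomorphic and
\begin{equation*}
\int_Me^{-\psi}|u|^2\leq\frac1\delta\int_Me^{-\psi}|\dbar v|_\eta^2 .
\end{equation*}
\end{theorem}

\section{Proof of Theorem \ref{mthm}}
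Here we deduce Theorem \ref{mthm} from Theorem \ref{gain_thm}, which is proved in the next section. The metric to be iterated is the following.
\begin{definition}\label{bergman}
Suppose that $K_M\otimes L$ is base point free, and let $s_0,\ldots,s_N$ be a basis of $H^0(M,K_M\otimes L)$ that is orthonormal for $\langle\cdot,\cdot\rangle$. The {\it Bergman metric} induced by $h$ is the smooth hermitian metric $h'$ on $K_M\otimes L$ with $\sum_\nu|s_\nu|_{h'}^2\equiv1$. It does not depend on the choice of the orthonormal basis.
\end{definition}
Embed $M$ in a projective space, and let $(L,h_0)$ be a power of the hyperplane bundle with its Fubini-Study metric. If the power is high enough, the curvature form $\eta_0$ satisfies $\tr_{\eta_0}\omega\leq\sigma_0$. Applying Theorem \ref{gain_thm} repeatedly, we obtain metrics $h_m$ on $K_M^{\otimes m}\otimes L$ whose curvature forms $\eta_m$ are positive and satisfy
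\begin{equation*}
\tr_{\eta_m}\omega\leq\sigma_m,\qquad\text{where }\ \sigma_{m+1}=\sigma_m-\sigma_m^2/8 .
\end{equation*}
Since $1/\sigma_{m+1}\geq1/\sigma_m+1/8$, we have $\eta_m\geq\omega/\sigma_m\geq m\omega/8$. The metric $(h_m/h_0)^{1/m}$ on $K_M$ therefore has curvature form
\begin{equation*}
\frac{\eta_m-\eta_0}{m}\geq\frac{\omega}{8}-\frac{\eta_0}{m},
\end{equation*}
which is positive for large $m$. By the Kodaira embedding theorem, a line bundle with a positively curved metric is ample. Thus $K_M$ is ample.\qed

\section{Proof of Theorem \ref{gain_thm}}
The idea is easiest to see in a formal computation on flat $\CC^n$, which serves only as motivation. Let $s$ be a holomorphic section of norm one that is orthogonal to all those vanishing at $0$. Then $\bar z_js$ is orthogonal to every holomorphic section, and
\begin{equation*}
\tr_{\eta'}\omega(0)\leq\sum_j\|z_js\|^2=\sum_j\|\bar z_js\|^2
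\leq\int(\tr_\eta\omega)\,|s|^2\leq\sigma .
\end{equation*}
The first inequality is the extremal property of the Bergman metric, tested on $z_js$ as in the classical comparison with the Carath\'eodory metric (see \cite{Hahn}). The second is H\"ormander's estimate, used as a variance inequality in the manner of Berndtsson \cite{Berndtsson}. On $M$ we replace $z_j$ by $w_j$ and $\bar z_j$ by $\bar F_j$. Lemma \ref{test}(iv) then produces an extra term $\int\rho|s|^2$, which absorbs the errors and leaves a gain.\par
We now give the proof, in five steps. Fix $x\in M$ and the functions attached to it in Section \ref{backgr}. Let $V=H^0(M,K_M\otimes L)$, and let $P$ be the orthogonal projection onto $V$. We stress that the constants $C$ do not depend on $x$, $L$, $h$ or $\sigma$.\par
\medskip
Step 1. We first produce holomorphic sections by the usual device of a weight with a logarithmic pole (see e.g.\ \cite{Tian}). The hypothesis $\tr_\eta\omega\leq\sigma$ implies $\omega\leq\sigma\eta$. By Lemma \ref{test}(ii), the weight $\psi=n\log\rho$ satisfies
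\begin{equation*}
\eta+\ii\partial\dbar\psi\geq(1-C\sigma)\eta\geq\eta/2
\end{equation*}
if $\sigma_0$ is small enough. So Theorem \ref{L2} applies, with this weight, to any smooth section $v$ that is holomorphic near $x$. The resulting section $u$ is holomorphic near $x$, and $|z|^{-4n}|u|^2$ is integrable there. Hence $u$ vanishes at $x$ to order at least $n+1\geq2$.\par
Choosing $v$ with $v(x)\neq0$, we find that $v-u\in V$ does not vanish at $x$. As $x$ is arbitrary, $K_M\otimes L$ is base point free.\par
Now choose $v=w_jt$, where $t\in V$ and $0\leq j\leq n$. Lemma \ref{test}(i) gives
$|\dbar w_j|_\eta^2\leq\sigma|\dbar w_j|_\omega^2\leq C\sigma\rho^{n+1}$, so
$\int_M\rho^{-n}|u|^2\leq C\sigma\int_M\rho|t|^2$. Since $\rho\leq C$, we have found a section $u$, vanishing to order at least two at $x$, with
\begin{equation}\label{correction}
w_jt-u\in V,\qquad\|\rho^{-1/2}u\|\leq C\sqrt\sigma\,\|\rho^{1/2}t\| .
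\end{equation}\par
The sections vanishing at $x$ form a hyperplane in $V$. Let $s\in V$ be a unit vector orthogonal to it. Then $|s|^2$ is a probability measure on $M$, and we put
\begin{equation*}
a=\int_M|w|^2\,|s|^2,\qquad b=\int_M\rho\,|s|^2 .
\end{equation*}
Since $|w|^4\leq\rho$, the Cauchy-Schwarz inequality gives $a^2\leq b$.\par
\medskip
Step 2. We claim that $\eta'$ is positive at $x$ and that
\begin{equation}\label{upper}
\tr_{\eta'}\omega(x)\leq a+C\sqrt\sigma\,b .
\end{equation}
For $1\leq j\leq n$, apply \eqref{correction} with $t=s$ to get $t_j=w_js-u_j\in V$ with $\|\rho^{-1/2}u_j\|\leq C\sqrt{\sigma b}$. Because $w_j$ and $\rho$ are bounded and $\sigma\leq1$,
\begin{align*}
\|t_j\|^2&\leq\|w_js\|^2+2\|\rho^{1/2}w_js\|\,\|\rho^{-1/2}u_j\|+\|u_j\|^2\\
&\leq\|w_js\|^2+C\sqrt\sigma\,b .
\end{align*}
Complete $s$ to an orthonormal basis $s,s_1,\ldots,s_N$ of $V$. The functions $f_\nu=s_\nu/s$ vanish at $x$, so at $x$ we have
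\begin{equation*}
\eta'=\ii\partial\dbar\log\Big(1+\sum_{\nu=1}^N|f_\nu|^2\Big)
=\sum_{\nu=1}^N\ii df_\nu\wedge d\bar f_\nu .
\end{equation*}
Since $t_j/s=z_j+O(|z|^2)$, we can write $t_j=\sum_{\nu\geq1}c_\nu s_\nu$, and $dz_j=\sum c_\nu\,df_\nu$ at $x$. By the Cauchy-Schwarz inequality,
$\ii dz_j\wedge d\bar z_j\leq\|t_j\|^2\,\eta'$ at $x$. As this holds for all $j$, the form $\eta'$ is positive at $x$, and $|dz_j|_{\eta'}^2\leq\|t_j\|^2$ there. Summing over $j$ gives \eqref{upper}.\par
\medskip
Step 3. Next we show that $\bar w_js$ is almost orthogonal to $V$:
\begin{equation}\label{orth}
\|P(\bar w_js)\|\leq C\sqrt{\sigma b}\qquad(0\leq j\leq n).
\end{equation}
Given $t\in V$, take $u$ as in \eqref{correction}. The section $w_jt-u\in V$ vanishes at $x$, so it is orthogonal to $s$. Therefore
\begin{equation*}
|\langle t,\bar w_js\rangle|=|\langle w_jt,s\rangle|=|\langle u,s\rangle|
\leq\|\rho^{-1/2}u\|\,\|\rho^{1/2}s\|\leq C\sqrt{\sigma b}\,\|t\| .
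\end{equation*}
Taking $t=P(\bar w_js)$ proves \eqref{orth}.\par
\medskip
Step 4. We now use the curvature to show that
\begin{equation}\label{moment}
a+b\leq\sigma+C\sqrt\sigma\,(b+\sigma^2).
\end{equation}
Theorem \ref{L2}, with $\psi=0$ and $\delta=1$, bounds the squared distance from $\bar F_js$ to $V$:
\begin{equation*}
\|F_js\|^2-\|P(\bar F_js)\|^2\leq\int_M|\partial F_j|_\eta^2\,|s|^2 .
\end{equation*}
Lemma \ref{test}(i) gives $\|q_js\|\leq C\sqrt b$. Together with \eqref{orth}, this yields
\begin{equation*}
\|P(\bar F_js)\|^2\leq\big(\|q_js\|+C\sqrt{\sigma b}\,\big)^2
\leq\|q_js\|^2+C\sqrt\sigma\,b .
\end{equation*}
We add these two inequalities and sum over $0\leq j\leq n$. By parts (iv) and (iii) of Lemma \ref{test} and the hypothesis $\tr_\eta\omega\leq\sigma$,
\begin{equation*}
a+b\leq\sum_{j=0}^n\big(\|F_js\|^2-\|q_js\|^2\big)
\leq\sigma\int_M(1+C\rho^{3/4})\,|s|^2+C\sqrt\sigma\,b .
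\end{equation*}
Since $\sqrt\sigma\,\rho^{3/4}=(\sigma^2)^{1/4}\rho^{3/4}\leq\sigma^2+\rho$, we obtain \eqref{moment}.\par
\medskip
Step 5. Take $\sigma_0$ so small that $C\sqrt{\sigma_0}\leq1/12$ for the constants in \eqref{upper} and \eqref{moment}. If $b\leq\sigma^2/4$, then $a\leq\sqrt b\leq\sigma/2$, and \eqref{upper} gives
\begin{equation*}
\tr_{\eta'}\omega(x)\leq\frac\sigma2+\frac{\sigma^2}{48}\leq\sigma-\frac{\sigma^2}8 .
\end{equation*}
If $b>\sigma^2/4$, then \eqref{upper} and \eqref{moment} give
\begin{equation*}
\tr_{\eta'}\omega(x)\leq\sigma-b+\frac{2b+\sigma^2}{12}
\leq\sigma-\frac b2\leq\sigma-\frac{\sigma^2}8 .
\end{equation*}
The point $x$ was arbitrary, and the conditions imposed on $\sigma_0$ here and in Step 1 involve only $(M,\omega)$. This completes the proof.\qed

\section{Other approaches}\label{other}
\subsection{Use of birational geometry}
The proof in \cite{HLW} goes through the possible Kodaira dimensions of a threefold. It relies on Mori's construction of rational curves, Miyaoka's non-vanishing theorem, the classification of surfaces, theorems of Kawamata and Wilson, and Yau's solution of the Calabi conjecture. None of these is needed above, since we never treat nefness or bigness separately.

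\subsection{Use of nonlinear equations}
The shortest earlier proofs known to us are \cite[Theorem 1]{WY2} and \cite{Nomura}. The first starts from the Aubin-Yau existence theorem \cite{Aubin, Yau} and runs a continuity method, which requires higher order a priori estimates. The second uses the maximal existence theorem for the K\"ahler-Ricci flow, followed by either the Demailly-P\u aun criterion \cite{DP} or higher order estimates. Both also need the Schwarz lemma computation, and Royden's lemma \cite{Royden} to control the bisectional curvature terms in it.\par
These proofs owe their brevity to the existence and regularity theory of a fully nonlinear equation. In our proof each metric is given by a formula, so existence and regularity are immediate, and no limiting metric is needed. The curvature tensor is estimated only on the diagonal, in Lemma \ref{test}(iv), so Royden's lemma is not needed either. Nor do we use any asymptotic expansion of the Bergman kernel.\par
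The nonlinear method does reach beyond Theorem \ref{mthm}. It applies to compact K\"ahler manifolds not assumed to be projective \cite{TY}, and to quasi-negative curvature \cite{DT, WY2}. We do not recover these extensions: projectivity starts our iteration, and strict negativity absorbs the errors.

\subsection{Use of hyperbolicity}
The recent preprint \cite{OpenAI} derives the ampleness of $K_M$ for every Brody hyperbolic compact K\"ahler manifold, which also implies Theorem \ref{mthm}. See \cite{Iwai} for an exposition and \cite{LSWZ} for a related approach. The argument of \cite{OpenAI} is much longer than those above. It develops a variational theory of holomorphic discs, and then still uses a Monge-Amp\`ere equation for bigness and birational geometry for ampleness.

\end{document}
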